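# Deciding Parameterized Compositional Model Checking for the Local Mu-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local properties of a process network can be checked on small state spaces, one for each process neighborhood. Namjoshi and Trefler showed that finitely many such spaces represent a whole network family when each process type has a single tile. They left open the decidability of parameterized compositional model checking (PCMCP) for the local mu-calculus. This work settles the question for finite-state processes and all families definable in a two-way mu-calculus over the network graph. These families may have boundaries, irregular neighborhoods and global constraints such as acyclicity, and they need not have finitely many symmetry classes. It is shown that the exact set of local state spaces occurring in a family is computable in exponential time, and that the PCMCP is EXPTIME-complete, with arbitrary quantification over nodes. This holds although the smallest counterexample may have non-elementary size. The proof rests on a new algorithm for linear equations over tuples of ordered data. If networks can be required to have a unique leader, the problem becomes undecidable.

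## 1 Introduction

A distributed protocol is usually written once and run on many networks. Checking all of these networks on their global state spaces is undecidable, even for rings. Compositional reasoning asks a more modest question: can the property be established in every instance by looking at each process together with the interference of its neighbors? This is the parameterized compositional model checking problem, or PCMCP. For invariance properties, it is efficiently solvable on rings, tori and other uniform families [16].

Namjoshi and Trefler [17] extended this style of reasoning to a local mu-calculus. They proved that *balanced* nodes, whose neighborhoods are recursively symmetric, satisfy the same local formulas. They also proved that a family generated by one tile per process type has finitely many balance classes, so that finitely many representatives suffice for the whole family ([17], Corollary 1 and Theorem 7). They posed the decidability of the PCMCP for the local mu-calculus as an open question.

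The restriction to one tile per type is severe. It fails for pipelines and trees, where the number of balance classes grows with the network. Tiles also cannot say that a priority order is acyclic, or that every node has a route to a gateway.

In this work, we remove the restriction. A family is described by any formula of a mu-calculus that moves along network edges in both directions. The main results are these.

- Every such family has a finite set of representative local state spaces. The set can be computed exactly, in exponential time.
- The PCMCP for the full local mu-calculus over these families is EXPTIME-complete. Properties may quantify over nodes universally or existentially.
- There is no elementary cutoff. A formula of size polynomial in $r$ can define a nonempty family whose smallest member has a size that is a tower of exponentials of height about $r$.
- Adding the constraint "there is exactly one leader" makes the problem undecidable.

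The difficulty is that networks are finite. A neighborhood may be consistent with every local constraint and yet occur only in infinite networks. Finiteness forces the ports of the nodes to match up in number, and it forces least fixpoints to have ranks drawn from a finite set. We express both requirements as one system of linear equations indexed by tuples of rationals, and show how to solve such systems.

## 2 Preliminaries

**Networks.** We follow the model used for tilings in [17]. There is a finite set of *types*. Each type $t$ has a finite set $Dir(t)$ of *directions*, and these sets are disjoint. A *port* is a pair $(n,a)$, where $a$ is a direction of the type of node $n$. A *wiring* is a finite nonempty set of typed nodes with a partition of its ports into pairs, called *edges*. A *network* is a wiring whose graph is connected and has no loops or parallel edges.

**Lemma 1.** *For every wiring and every node $n$ of it, there is a network with a map to the wiring that preserves types and edges (with their directions), and has $n$ in its image.*

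**Proof:** Orient the set $E$ of edges, and take the nodes $(m,z)$ with $z\in\mathbb Z_3^E$. If $e$ goes from $(m,a)$ to $(m',b)$, join direction $a$ of $(m,z)$ to direction $b$ of $(m',z+1_e)$. The ports of $(m,z)$ lead to nodes whose second components differ from each other and from $z$. Take the connected component of $(n,0)$. **EndProof.**

**Protocols.** Each edge carries a shared variable over a finite set $Val$. A *local state* $s$ of type $t$ consists of an internal state and a value $s[a]$ for each $a\in Dir(t)$. A *protocol* lists, for each type $t$, the finite set $S_t$ of local states, the initial states $I_t$, the transitions $T_t\subseteq S_t\times S_t$, and a labeling with atomic propositions. Processes interleave. We write $s[a:=d]$ for $s$ with the value in direction $a$ replaced by $d$.

**Compositional Invariants.** Sets $\theta_n$ of local states form a *compositional invariant* if the following hold at each node $n$, of type $t$.

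- **(Init)** $I_t\subseteq\theta_n$.
- **(Step)** If $s\in\theta_n$ and $(s,s')\in T_t$, then $s'\in\theta_n$.
- **(Non-Interference)** Let an edge join $(n,a)$ to $(m,b)$. If $s\in\theta_n$, $u\in\theta_m$, $s[a]=u[b]$, and $(u,u')$ is a transition of $m$, then $s[a:=u'[b]]\in\theta_n$.

In every reachable global state, the local state of $n$ lies in $\theta_n$ [15]. There is a least compositional invariant, $\theta^*$.

The *local state space* $H_n^\theta$ has states $\theta_n$ and initial states $I_t$. Its transitions are those of (Step), labeled $\mathit{self}$, and those of (Non-Interference), labeled by the direction $a$. We write $H_n$ for $H_n^{\theta^*}$.

**The Local Mu-Calculus.** The logic of [17] has propositions, Boolean operations, fixpoints and operators $\mathsf E[f\,\mathsf U_a\,g]$. Local state spaces have no silent transitions, so on them this operator means $f\wedge\langle a\rangle g$. We may therefore treat local formulas as ordinary mu-calculus formulas over $H_n$. Node $n$ satisfies $\mathsf{loc}(f)$ if $f$ holds at all initial states of $H_n$.

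**Network Formulas.** A *network formula* is a mu-calculus formula evaluated at the nodes of a network, with the types as propositions. The formula $\langle a,b\rangle\Phi$ holds at $n$ if an edge joins $(n,a)$ to a port $(m,b)$ and $\Phi$ holds at $m$. Its dual is $[a,b]\Phi$. Simultaneous fixpoints and shared subformulas are allowed. As networks are connected, the formula
$$\mathsf{All}(\Phi)=\nu Z.\Big(\Phi\wedge\bigwedge_{a,b}[a,b]Z\Big)$$
says that $\Phi$ holds at every node. The *family* $\mathcal F(\Phi)$ consists of the networks in which this is so. Tilings, with any number of tiles per type, are the simplest examples.

We use the standard game semantics. A formula is converted in polynomial time to a set of variables, one of them the start variable. Each variable $z$ has a priority and is defined as $z'\vee z''$, $z'\wedge z''$, $\langle a,b\rangle z'$, $[a,b]z'$, or a test on the type.

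Positions of the game are pairs $(n,z)$. Verifier resolves disjunctions, Refuter resolves conjunctions, and modalities move along edges. A test, or a modality whose edge is missing, ends the play with the evident winner. Verifier wins an infinite play if the largest priority seen infinitely often is even. The formula holds at $n$ if, and only if, she wins from $n$ and the start variable. One memoryless strategy wins from all of her winning positions [9].

**The PCMCP.** The input is a protocol, a network formula $\Phi$, and a network formula $\Psi$ that may use atoms $\mathsf{loc}(f)$. The question is whether $\Psi$ holds at every node of every network in $\mathcal F(\Phi)$. Using $\mathsf{All}$, one can express every Boolean combination of $(\bigwedge i::f(i))$ and $(\bigvee i::f(i))$.

Consider $\Psi=\mathsf{loc}(f)$ with $f$ universal. The question is then the same as asking whether each instance has *some* compositional invariant $\theta$ whose local spaces satisfy $f$. Indeed, $H_n$ is a subsystem of $H_n^\theta$ with the same initial states, so it inherits the universal properties of $H_n^\theta$.

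## 3 Representatives for a Family

We first identify the information that determines a local state space. We then state the main theorem and reduce it to a satisfiability question.

### 3.1 Profiles

If an edge joins $(n,a)$ to $(m,b)$, let
$$R_n(a)=\{(u[b],u'[b])\mid u\in\theta^*_m \text{ and } (u,u') \text{ is a transition of } m\}.$$
The *profile* of $n$ is its type $t$ together with the relations $R_n(a)$, for $a\in Dir(t)$. A profile defines a graph on $S_t$. It has the transitions $T_t$, and a transition labeled $a$ from $s$ to $s[a:=d]$ whenever $(s[a],d)\in R_n(a)$.

**Lemma 2.** *$H_n$ is the part of this graph that is reachable from $I_t$. Hence nodes with equal profiles, in the same network or in different ones, have equal local state spaces.*

**Proof:** The set $\theta_n^*$ contains $I_t$ and is closed under the transitions of the graph, so it contains the reachable part. Replacing $\theta_n^*$ by that part preserves the constraints at $n$ and only weakens the premises of those at other nodes. By minimality, the two sets are equal. The transitions agree by definition. **EndProof.**

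Equality of profiles has finite index on every family, even when balance does not. The problem is to determine which profiles occur.

**Theorem 1 (Main Theorem).**

1. *Given a protocol and a network formula $\Phi$, the set of local state spaces that occur in $\mathcal F(\Phi)$ can be computed in exponential time. It has at most $\sum_t 2^{|Dir(t)|\cdot|Val|^2}$ elements.*
2. *The PCMCP is EXPTIME-complete. It is hard already for invariance properties, on families defined by listing which directions may be joined.*

The proof is completed in Sect. 5. For a universal formula $f$, a positive answer for $\mathsf{loc}(f)$ implies that $f$ holds on the global state space of every member of the family, under unconditionally fair scheduling ([17], Corollary 2).

### 3.2 From Local Formulas to Network Formulas

**Lemma 3.** *The statements "$(d,d')\in R_n(a)$" and $\mathsf{loc}(f)$ are expressible by network formulas computable in polynomial time.*

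**Proof:** Introduce a variable $\Theta_s$ for each local state $s$, of type $t$, and take the least solution of
$$\Theta_s=t\wedge\Big((s\in I_t)\vee\bigvee_{(s',s)\in T_t}\Theta_{s'}\vee\bigvee_{a\in Dir(t),\,d}\big(\Theta_{s[a:=d]}\wedge \mathit{Int}_{a,d,s[a]}\big)\Big).$$
Here $\mathit{Int}_{a,d,d'}$ is the disjunction of $\langle a,b\rangle\Theta_u$ over all directions $b$ and all transitions $(u,u')$ of the type of $b$ with $u[b]=d$ and $u'[b]=d'$. These equations restate the three invariant rules. So $\Theta_s$ holds at $n$ exactly when $s\in\theta_n^*$, and $\mathit{Int}_{a,d,d'}$ expresses the first statement.

Next, translate a local formula $f$ to formulas $f_s$, one for each $s\in S_t$. Propositions become constants, and Boolean operations are applied componentwise. Put
$$(\langle \mathit{self}\rangle f)_s=\bigvee_{(s,s')\in T_t}f_{s'},\qquad(\langle a\rangle f)_s=\bigvee_{d}\big(\mathit{Int}_{a,s[a],d}\wedge f_{s[a:=d]}\big),$$
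the latter being false if $a\notin Dir(t)$. A fixpoint over $Y$ becomes a simultaneous fixpoint over the variables $Y_s$.

By induction on $f$, the formula $f_s$ holds at a node $n$ of type $t$ exactly when $s$ satisfies $f$ in the graph of the profile of $n$. By Lemma 2, $\mathsf{loc}(f)$ is equivalent to $\bigvee_t(t\wedge\bigwedge_{s\in I_t}f_s)$. With sharing, the size is polynomial. **EndProof.**

It remains to decide whether a network formula holds at some node of some finite network. The next section provides the tool.

## 4 Ordered Tiles

### 4.1 Tiles and Solutions

Call the rationals *atoms*. A *term* is an expression $e(q_1,\dots,q_j)$, where $e$ comes from a finite alphabet, the $q_i$ are atoms, and $0\le j\le k$ for a given $k\ge1$. Let $V$ be the rational vector space with the terms as basis.

An *ordered tile* has a finite sequence of *pins*, and an integer combination of formal terms whose arguments are pins. An *instance* $x$ assigns strictly increasing atoms to the pins, which yields a vector $v(x)\in V$.

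A *solution* for a finite set $U$ of tiles is a finite combination of instances, with positive rational coefficients, whose vectors sum to zero. The *core* of $U$, written $\mathit{Core}(U)$, is the set of tiles used in some solution.

**Theorem 2.** *The core of a set of ordered tiles can be computed in time $\ell^{O(k^2)}$, where $\ell$ is the length of the input.*

The algorithm is recursive, and each level of the recursion fixes one more atom. Let $S$ be a finite set of atoms. A tile *of level $|S|$* is a tile with $|S|$ of its pins marked. Its instances are those that map the marked pins onto $S$. Its vector $v(x)$ retains only the terms in which *all* atoms of $S$ occur.

Solutions and cores are defined as before, and cores depend on $S$ only through its size. Level $0$ is the original problem. At level $k+1$ all vectors are zero, so $\mathit{Core}(U)=U$.

The *gaps* are the $|S|+1$ open intervals into which $S$ cuts $\mathbb Q$. Each unmarked pin belongs to a definite gap. Let $G$ be the group of order automorphisms of $\mathbb Q$ that fix $S$ pointwise. The instances of a tile form one $G$-orbit, and $v(gx)=g\,v(x)$.

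### 4.2 Two Tests

Fix a set $U$ of tiles of level $|S|\le k$.

**The Count Test.** The *count* of a vector gives, for each $G$-orbit of terms, the sum of the coefficients on that orbit. All instances of a tile $\tau$ have the same count, $c(\tau)$. Tile $\tau$ *passes* if there are rationals $y_\sigma\ge0$, for $\sigma\in U$, with $\sum_\sigma y_\sigma c(\sigma)=0$ and $y_\tau>0$. This is a finite linear program.

**The Sweep Tests.** There is an upward and a downward sweep for each gap $I$. We describe the upward one; the other is its mirror image.

For $\tau\in U$ and a pin $j$ of $\tau$ in $I$, let $\tau^j$ be the tile of the next level obtained by also marking $j$. With $I$ fixed, $\tau^j$ determines $\tau$ and $j$. The definitions give the following fact.

> $(*)$ Let $q\in I$, and let $x_i$ be instances of tiles $\tau_i\in U$ that put pin $j_i$ at $q$. They form a solution for the tiles $\tau_i^{j_i}$ over $S\cup\{q\}$, with coefficients $c_i>0$, if, and only if, $q$ does not occur in $\sum_i c_iv(x_i)$.

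For a set $F$ of tiles of the form $\tau^j$, let $\mathit{Ready}(F)$ consist of those $\tau^j$ such that $\tau^{j'}\in F$ for all pins $j'<j$ of $\tau$ in $I$. Define
$$F_0=\emptyset,\qquad F_{r+1}=\mathit{Core}(\mathit{Ready}(F_r)).$$
Both operators are monotone, so the sequence increases and stabilizes. Pin $j$ of $\tau$ is *released* if $\tau^j$ lies in some $F_r$. Tile $\tau$ *passes* if all its pins in $I$ are released.

**Lemma 4.** *Every tile in $\mathit{Core}(U)$ passes all tests.*

**Proof:** Take a solution. Its tiles pass the count test because counts are linear.

Let $q_1<q_2<\cdots$ be the atoms of $I$ at which the solution places pins. We show by induction that every pin placed at $q_r$ is released in $F_r$. Only instances with a pin at $q_r$ contribute terms containing $q_r$. By $(*)$, these instances form a solution at the next level. Their earlier pins in $I$ are placed among $q_1,\dots,q_{r-1}$, so this solution uses only tiles of $\mathit{Ready}(F_{r-1})$. Its tiles therefore lie in $F_r$. The downward sweep is symmetric. **EndProof.**

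### 4.3 Completeness of the Tests

We need two ingredients. The first is a theorem of Pestov [18]: *give $\mathrm{Aut}(\mathbb Q,<)$ the topology of pointwise convergence, with $\mathbb Q$ discrete; then every continuous action of this group on a nonempty compact Hausdorff space has a fixed point.* The group $G$ is a finite product of copies of this group. Applying the theorem to the factors in turn shows that $G$ has the same property.

The second ingredient is a way of averaging over increasing tuples with finitely many signed weights.

**Lemma 5.** *For every open interval $I$ of $\mathbb Q$ there are finitely supported integer-valued functions $\mu_r^I$ on the increasing $r$-tuples from $I$, for $r\geq 0$, such that $\mu_0^I=1$ and summing out any one coordinate of $\mu_r^I$ gives $\mu_{r-1}^I$.*

**Proof:** We use induction on $r$, for all intervals at once. For each $I$, fix an atom $q\in I$. It splits $I$ into intervals $I^-$ and $I^+$. Write $[q]$ for the unit mass at $q$, and put
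$$A_i^r=\mu_i^{I^-}\otimes[q]\otimes\mu_{r-1-i}^{I^+},\qquad B_i^r=\mu_i^{I^-}\otimes\mu_{r-i}^{I^+},\qquad \mu_r^I=\sum_{i=0}^{r-1}A_i^r-\sum_{i=1}^{r-1}B_i^r.$$
The definition of $\mu_r^I$ uses only smaller indices, and $\mu_1^I=[q]$.

For $r\ge2$, sum out coordinate $j$. The first sum becomes $\sum_{i=0}^{r-2}A_i^{r-1}+B_{j-1}^{r-1}$. The second becomes
$$\sum_{i=1}^{j-1}B_i^{r-1}+\sum_{i=j-1}^{r-2}B_i^{r-1}=\sum_{i=1}^{r-2}B_i^{r-1}+B_{j-1}^{r-1}.$$
Their difference is $\mu_{r-1}^I$. **EndProof.**

**Theorem 3.** *If every tile of $U$ passes all tests, then $\mathit{Core}(U)=U$.*

**Proof:** We outline the argument first. A tile outside the core yields a $G$-invariant ordering of $V$ in which all instances are nonnegative and some are positive. The sweeps show that one tile has instances of maximal order of magnitude. Measuring all vectors against that tile gives an invariant linear functional, which contradicts the count test.

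Suppose that $\tau_0\in U\setminus\mathit{Core}(U)$. Throughout, an instance means an instance of a tile of $U$.

*Step 1: an invariant ordering.* Consider the sets $P\subseteq V$ such that

- $P$ is closed under addition and under multiplication by positive rationals, and $P\cup-P=V$;
- $v(x)\in P$ for every instance $x$, and $-v(x)\notin P$ for every instance $x$ of $\tau_0$.

Let $X$ be a finite set of instances. If $x_0\in X$ is an instance of $\tau_0$, then $-v(x_0)$ is not in the cone generated by $v(X)$, since no solution uses $\tau_0$. By Farkas' lemma, some linear functional is nonnegative on $v(X)$ and positive on $v(x_0)$. Add these functionals over all such $x_0$. The set where the sum is nonnegative meets the first condition, and meets the second for the instances in $X$.

The conditions are closed in the compact space $2^V$. Hence the sets $P$ form a nonempty compact space. The group $G$ acts on it, and the action is continuous because each vector contains finitely many atoms. By Pestov's theorem, some $P$ is $G$-invariant. Fix one.

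Write $w\le w'$ if $w'-w\in P$, and let $|w|$ be a member of $\{w,-w\}\cap P$. Write $w\preceq w'$, and say that $w'$ *dominates* $w$, if $|w|\le M|w'|$ for some positive integer $M$. Both relations are $G$-invariant total preorders. A positive combination of nonnegative vectors is $\preceq$-equivalent to its largest summand.

*Step 2: every instance is dominated from either end of a gap.* Fix a gap $I$. For $w\in V$, define
$$D(w)=\{q\in I\mid w\preceq v(y)\text{ for some instance } y \text{ whose pins in } I \text{ all lie above } q\}.$$
This is an initial segment of $I$, and $D(gw)=gD(w)$ for $g\in G$. Let $\rho(w)$ be its supremum in the extended reals, with $\rho(w)=\inf I$ if it is empty. Then:

- (a) If $w$ is a positive combination of vectors $v(x_i)$, then $\rho(w)=\min_i\rho(v(x_i))$. This holds because $w$ is equivalent to its largest summand.
- (b) If $\inf I<\rho(w)<\sup I$, then $\rho(w)$ is an atom occurring in $w$. Otherwise, some $g\in G$ that moves only atoms close to $\rho(w)$ would fix $w$ and change $D(w)$.

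For an instance $x$, taking $y=x$ shows that $\rho(v(x))>\inf I$. By (b), $\rho(v(x))$ is either $\sup I$ or the atom at some pin of $x$ in $I$. In the second case, call that pin *leading*. By invariance, which pin is leading, if any, depends only on the tile.

We claim that no pin released in $F_r$ by the upward sweep is leading. The claim is trivial for $r=0$. Let $\tau^j\in F_{r+1}$, and take a solution for $\mathit{Ready}(F_r)$ over $S\cup\{q\}$ that uses $\tau^j$, where $q\in I$. By $(*)$, it gives instances $x_i$, each with a pin at $q$, such that $q$ does not occur in $w=\sum_ic_iv(x_i)$.

By induction, the pins of $x_i$ in $I$ below $q$ are not leading, so $\rho(v(x_i))\ge q$. By (a), $\rho(w)\ge q$, and by (b), $\rho(w)\neq q$. By (a) again, $\rho(v(x_i))>q$ for every $i$. In particular, pin $j$ of $\tau$ is not leading, which proves the claim.

All pins are released, so $D(v(x))=I$ for every instance $x$. Thus, for every $q\in I$, each instance is dominated by one whose pins in $I$ lie above $q$. The downward sweep gives the same statement with "below".

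*Step 3: one tile dominates all others.* Call an order embedding $h:\mathbb Q\to\mathbb Q$ that fixes $S$ *dominant* if for every instance $x$ there is an instance $y$ with $v(x)\preceq v(hy)$. On any finite set, such an embedding agrees with an element of $G$, so it preserves $\preceq$. It follows that a composition of dominant embeddings is dominant.

By Step 2, an embedding is dominant if it is the identity outside a gap $I$ and maps $I$ onto its part above, or its part below, some atom of $I$. Compose such embeddings for both ends of all gaps. The result is a dominant $h$ that maps each gap into a closed bounded subinterval of that gap.

The set $U$ is finite and $\preceq$ is total. Hence there is a single tile $\tau_*$ from which the instances $y$ can always be taken. By invariance, the same is true with $gh$ in place of $h$, for each $g\in G$.

For instances $x,y$ of $\tau_*$, write $x\lhd y$ if, in every gap, all pins of $x$ lie below all pins of $y$. These pairs form one $G$-orbit. Given $x$, choose $g$ to move the image of $h$ above $x$ in every gap. This gives $y$ with $x\lhd y$ and $v(x)\preceq v(y)$. Moving the image below $x$ gives $y'$ with $y'\lhd x$ and $v(x)\preceq v(y')$.

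By invariance, $v(x)$ and $v(y)$ are therefore equivalent whenever $x\lhd y$. Any two instances of $\tau_*$ have a common $\lhd$-successor. So all instances of $\tau_*$ have equivalent vectors, and each of these dominates the vector of every instance.

*Step 4: an invariant functional.* Let $z$ be the vector of an instance of $\tau_*$. It dominates the instances of $\tau_0$, so $-z\notin P$. The set $W=\{w\mid w\preceq z\}$ is a $G$-invariant subspace containing every $v(x)$. For $w\in W$, put
$$\lambda(w)=\sup\{p\in\mathbb Q\mid pz\le w\}.$$
The function $\lambda$ is real-valued, $\mathbb Q$-linear and monotone, and $\lambda(z)=1$. It is nonnegative on all instances and positive on those of $\tau_*$.

If $pz\le w\le p'z$, then $p\,gz\le gw\le p'gz$. Hence $\lambda(gw)=\lambda(w)\lambda(gz)$. It follows that the ratio $\lambda(v(y))/\lambda(v(x))$ has the same value $\alpha>0$ for all pairs $x\lhd y$. A chain of three instances gives $\alpha^2=\alpha$, so $\alpha=1$. Thus $\lambda$ equals $1$ on all instances of $\tau_*$. So $\lambda(gz)=1$, and $\lambda$ is $G$-invariant. Let $\lambda_\sigma\geq0$ be its value on the instances of $\sigma\in U$.

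Weight the instances of $\sigma$ by the product $\omega_\sigma$, over the gaps $I$, of the functions $\mu_r^I$ of Lemma 5, where $r$ is the number of pins of $\sigma$ in $I$. The total weight is $1$.

A term in a $G$-orbit $O$ is determined by the increasing tuples of its atoms in the gaps. Let $b_O\in V$ be the sum of the terms of $O$, weighted by the corresponding product of functions $\mu_r^I$. Summing out the pins that a formal term does not mention gives
$$\sum_x\omega_\sigma(x)\,v(x)=\sum_O c(\sigma)(O)\,b_O .$$

Since $\tau_*$ passes the count test, there are $y_\sigma\geq0$ with $y_{\tau_*}>0$ and $\sum_\sigma y_\sigma c(\sigma)=0$. Hence $\sum_\sigma y_\sigma\sum_x\omega_\sigma(x)v(x)=0$. Applying $\lambda$ gives
$$0=\sum_\sigma y_\sigma\lambda_\sigma\ge y_{\tau_*}>0,$$
a contradiction. **EndProof.**

**Proof of Theorem 2:** Repeatedly delete the tiles that fail a test, computing the cores needed in the sweeps recursively. By Lemma 4, deletion does not change the core. By Theorem 3, the set that remains is the core.

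The description of all marked tiles of level at most $k+1$ has length $s=\ell^{O(k)}$. One call makes at most $s+1$ rounds of deletion. Each round solves at most $s$ linear programs of size polynomial in $s$. It also runs at most $2(k+1)$ sweeps, each with at most $s+1$ recursive calls. The recursion has depth $k+1$, so the total time is $s^{O(k)}$. **EndProof.**

## 5 Deciding the PCMCP

### 5.1 Satisfiability in Finite Networks

**Theorem 4.** *It is decidable in exponential time whether a network formula holds at some node of some network.*

**Proof:** We certify Verifier's wins by ranks, in the manner of progress measures [14], and treat the ranks as atoms.

An *annotation* gives each node $n$ a set $W_n$ of variables and a choice of disjunct for each disjunction. It also gives a rational $r_n(p,z)$ for each odd priority $p$ and each variable $z$. It is *valid at $n$* if the following hold for every $z\in W_n$.

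- If the play ends at $(n,z)$, Verifier wins.
- Every move from $(n,z)$ to $(m,z')$ that agrees with the chosen disjuncts has $z'\in W_m$.
- For every such move and every odd $p$ that is at least the priority of $z$, we have $r_m(p,z')\le r_n(p,z)$. The inequality is strict if $p$ is the priority of $z$.

Suppose that an annotation is valid at all nodes. Then the chosen disjuncts win from every $(n,z)$ with $z\in W_n$. Indeed, consider a play whose largest recurring priority $p$ is odd. The rank for $p$ would eventually never increase and would decrease infinitely often. This is impossible with finitely many ranks.

Conversely, take the winning positions and a memoryless winning strategy. Consider the paths from a winning position $(n,z)$ that follow the strategy and make moves only from positions of priority at most $p$. Let $r_n(p,z)$ be the largest number of moves from positions of priority $p$ on such a path. It is finite, since otherwise the strategy would allow a cycle with largest priority $p$. With the remaining ranks set to $0$, this annotation is valid.

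Validity at $n$ depends only on the following data: the type and annotation $(W,r,\text{choices})$ of $n$; and, for each direction $a$, the opposite direction $b_a$ and the pair $(W_a,r_a)$ of the neighbor. It depends on the ranks only through their relative order.

Make one ordered tile for each valid collection of these data, up to order automorphism. Its pins are the distinct ranks in the data. Direction $a$ has the *description* and the *reversed description*
$$\delta_a=e_{a,b_a,W,W_a}(r,r_a),\qquad\bar\delta_a=e_{b_a,a,W_a,W}(r_a,r).$$
The vector of the tile is $\sum_a(\delta_a-\bar\delta_a)$.

A validly annotated network gives a solution with one instance per node, since the contributions of the two ends of each edge cancel.

Conversely, take a solution and scale it to have even integer coefficients. Create one node for each copy of an instance. The vectors sum to zero, so each description occurs on as many ports as its reverse. A description equal to its own reverse occurs an even number of times. We can therefore pair up the ports so that paired ports have mutually reversed descriptions. This is a validly annotated wiring. By Lemma 1, the annotation lifts to a network that contains a copy of any chosen node.

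Hence the formula is satisfiable if, and only if, some tile in the core has the start variable in $W$. The number $k$ of arguments of a term is polynomial in the input, and so is the length of the data of a tile. The set of tiles thus has exponential size, and Theorem 2 gives exponential time. **EndProof.**

### 5.2 Proof of the Main Theorem

**Proof of Theorem 1:** By Lemma 3, each profile is described by a network formula $\chi$ of polynomial size. The profile occurs in $\mathcal F(\Phi)$ exactly when $\mathsf{All}(\Phi)\wedge\chi$ is satisfiable. There are $\sum_t2^{|Dir(t)||Val|^2}$ profiles. Theorem 4 and Lemma 2 give part (1).

The PCMCP has a negative answer exactly when $\mathsf{All}(\Phi)\wedge\neg\Psi$ is satisfiable. Lemma 3 and Theorem 4 give the upper bound in part (2).

For hardness, we use the EXPTIME-complete problem of deciding whether bottom-up tree automata $A_1,\dots,A_p$ accept a common tree [8]. By the usual encoding, symbols have arity $0$ or $2$. We take the state sets to be disjoint.

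There is a type for each symbol, with an *up* direction and, for binary symbols, *left* and *right* directions. A root type has one *down* direction. Each edge must join an up direction to a direction of another kind. The number of edges is then the number of non-root nodes. So a network containing a root is a tree, and it spells an input tree. Every input tree arises in this way.

An edge holds $\bot$, its initial value, or an automaton state. A symbol node may write a state on its up edge if an automaton rule for that symbol produces this state from the values on its child edges. The root has a counter, initially $0$. It may advance the counter from $i-1$ to $i$ when it reads an accepting state of $A_i$. The property is that the counter never equals $p$.

If all automata accept the tree, a global execution can run them one after another. The value $p$ then appears in $\theta^*$, and by Lemma 2 it is reachable in the local space of the root.

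Otherwise, let $A_i$ reject the tree. Consider the local states in which each edge holds $\bot$ or a state reachable on the subtree below it, and in which the root's counter is below $i$. They form a compositional invariant that excludes $p$.

So the PCMCP has a negative answer exactly when a common tree exists. The protocol has polynomial size, as each type has at most three directions. **EndProof.**

## 6 Cutoffs and Leaders

A *cutoff* is a size bound within which a counterexample exists, if one exists at all. We show that Theorem 1 cannot be obtained from an elementary cutoff, and that it does not survive the addition of a unique leader. Both proofs encode order constraints in network formulas.

A *scheme* gives each type a finite set of variables and some strict inequalities between them. It labels each direction with a signed formal term $\pm e(\dots)$ over these variables. A network *realizes* the scheme if two conditions hold. First, each edge joins labels with the same symbol and opposite signs. Second, the variables of the nodes can be given rational values that satisfy the inequalities and make the arguments agree across each edge.

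**Lemma 6.** *The networks realizing a scheme form a family $\mathcal F(\Phi)$, with $\Phi$ computable in polynomial time.*

**Proof:** The first condition is local. For the second, form a graph on the pairs (node, variable). It has a strict arc for each inequality, and arcs in both directions between variables identified by an edge. Values exist exactly when no cycle contains a strict arc. As the graph is finite, this means that no path contains infinitely many strict arcs. In the game for $\Phi$, Refuter follows a path in this graph, with priority $1$ after each strict arc and priority $0$ elsewhere. **EndProof.**

### 6.1 No Elementary Cutoff

Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(i+1)=2^{\mathrm{tow}(i)}$. The phenomenon in the next lemma is due to Jakobsen [13]. We prove a version with explicit constants, using the stepping-up function of Erdős and Hajnal.

**Lemma 7.** *Let $r\ge3$ and $\varepsilon_r=1/(22^r r!)$. Let $X_1<\dots<X_r$ be random elements of $\{0,\dots,N-1\}$. Suppose that the $r$ tuples obtained by deleting one coordinate are pairwise within $\varepsilon_r$ in total variation distance. Then $N>\mathrm{tow}(r-2)$.*

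**Proof:** For $r=3$, we have $N\ge3$. Let $r\ge4$, $\varepsilon=\varepsilon_r$ and $L=\lceil\log_2N\rceil$. Let $\delta(x,y)\in\{0,\dots,L-1\}$ be the highest bit at which $x$ and $y$ differ. For $x<y<z$, the numbers $\delta(x,y)$ and $\delta(y,z)$ are distinct, and $\delta(x,z)$ is the larger of them. The *$\delta$-sequence* of $X$ is $D$, where $D_i=\delta(X_i,X_{i+1})$.

Take four consecutive coordinates and number them $1,\dots,4$. Let $U_{ijl}$ be the event $\delta(X_i,X_j)<\delta(X_j,X_l)$. By hypothesis, consecutive events in the list $U_{123},U_{124},U_{134},U_{234}$ have probabilities within $\varepsilon$. Also, $U_{123}\subseteq U_{124}$ and $U_{134}\subseteq U_{234}$.

The event $D_1>D_2<D_3$ is $U_{234}\setminus U_{123}$. It is contained in $(U_{124}\setminus U_{123})\cup(U_{234}\setminus U_{134})$, so its probability is at most $2\varepsilon$. The event $D_1<D_2>D_3$ is $U_{123}\setminus U_{234}$, so its probability is at most $2\varepsilon+3\varepsilon$.

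Hence $D$ is strictly monotone except with probability at most $7r\varepsilon\le1/3$. Let $A$ be the event that $D$ is increasing. After applying the reflection $x\mapsto2^L-1-x$ and reversing the tuple, if necessary, we have $\Pr(A)\geq1/3$.

On $A$, deleting $X_{j+1}$ deletes $D_j$ from the $\delta$-sequence, for $1\le j<r$. If $D$ is decreasing, every shortened $\delta$-sequence is decreasing and has length at least $2$. Now let $B$ be a set of increasing $(r-2)$-tuples. The probability that $X$ without $X_{j+1}$ has its $\delta$-sequence in $B$ exceeds $\Pr(A\text{ and }D\text{ without }D_j\text{ is in }B)$ by an amount in $[0,7r\varepsilon]$.

Conditioned on $A$, the shortened tuples of $D$ are therefore pairwise within $3(7r+1)\varepsilon\le\varepsilon_{r-1}$. By induction, $L>\mathrm{tow}(r-3)$. So $N>2^{L-1}\ge\mathrm{tow}(r-2)$. **EndProof.**

**Theorem 5.** *For each $r\ge3$ there is a network formula $\Phi_r$, of size polynomial in $r$, such that $\mathcal F(\Phi_r)$ is nonempty and each of its members has more than $\mathrm{tow}(r-2)/r$ nodes.*

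**Proof:** Let $K=\lceil\log_2(1/\varepsilon_r)\rceil$, and write $x^{(j)}$ for a tuple $x$ without its $j$th entry. Apply Lemma 6 to the scheme with these types.

- $M$ has variables $x_1<\dots<x_r$. Its directions are labeled $+c_0$ and, for $1\le j<r$, $+e_j(x^{(j)})$ and $-e_j(x^{(j+1)})$.
- $E_j^{\pm}$, for $1\le j<r$, has variables $y_1<\dots<y_{r-1}$, and directions labeled $\pm e_j(y)$ and $-c_K$.
- $C_i$, for $0\le i<K$, has two directions labeled $-c_i$ and one labeled $+c_{i+1}$.

Take a realizing network with $\nu$ nodes of type $M$. Counting the $c_i$-edges shows that $\nu>0$ and that there are $2^{-K}\nu$ nodes of the types $E_j^\pm$ in all.

Let $X$ be the tuple of a uniformly chosen $M$-node. Because the $e_j$-ports are matched, the distance between $X^{(j)}$ and $X^{(j+1)}$ is at most the number of $E_j^\pm$-nodes divided by $\nu$. Any two shortened tuples are thus within $2^{-K}\le\varepsilon_r$. At most $r\nu$ values occur in $X$. After renumbering them in order, Lemma 7 gives $r\nu>\mathrm{tow}(r-2)$.

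To see that the family is nonempty, regard each type as an ordered tile whose vector is the sum of its labels. All tiles pass the count test, with weight $1$ for each $E_j^\pm$, weight $2^{K+1}(r-1)$ for $M$, and weight $2^{K-i}(r-1)$ for $C_i$.

At level $1$, the terms $c_i$ disappear. Instances of $E_j^+$ and $E_j^-$ on the same atoms then cancel, so either sweep releases their pins one after another. These tiles can then cancel all remaining terms of any marked instance of $M$. So the pins of $M$ are released as well.

By Theorem 3, there is a nonempty solution. Scale it to integers, pair opposite ports, and apply Lemma 1. **EndProof.**

With a one-state protocol and the property *false*, the counterexamples are exactly the members of $\mathcal F(\Phi_r)$. Hence the PCMCP has no elementary cutoff.

### 6.2 A Unique Leader

**Theorem 6.** *The PCMCP is undecidable if the family is restricted to the members of $\mathcal F(\Phi)$ that have exactly one node of a designated type.*

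**Proof:** Take an instance $(u_i,v_i)_i$ of Post's correspondence problem, with nonempty words. Use the scheme with the following types.

- The designated type *Start* has one direction, $+c(p,q)$. The type *Stop* has one direction, $-c(p,q)$.
- The type $P_i$ has variables $p_0<\dots<p_{|u_i|}$ and $q_0<\dots<q_{|v_i|}$. It has directions $-c(p_0,q_0)$ and $+c(p_{|u_i|},q_{|v_i|})$. It also has a direction $+e_\sigma(p_j)$ if $\sigma$ is the $j$th letter of $u_i$, and $-e_\sigma(q_j)$ if $\sigma$ is the $j$th letter of $v_i$.
- For each letter $\sigma$, a relay type has directions $-e_\sigma(p)$ and $+e_\sigma(p)$.

Let $\Phi$ say that the scheme is realized and that some $P_i$-node exists.

The $c$-edges contain no cycle, as $p$ increases along them. With exactly one *Start*, all $P_i$-nodes therefore lie on one path, with indices $i_1,\dots,i_m$. Their positive letter terms, in the order of their atoms, spell $u_{i_1}\cdots u_{i_m}$. Their negative letter terms spell $v_{i_1}\cdots v_{i_m}$. All terms of the network sum to zero, and each relay contributes zero. So the two words are equal.

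Conversely, a solution of the correspondence problem gives such a path, with positions in the common word as values. Joining matching letters through two relays yields a network.

Thus the property *false* holds of the restricted family exactly when the instance has no solution. **EndProof.**

## 7 Applications

**Example 1.** A pipeline has types *first*, *middle* and *last*. A middle node can have either of two types to its left, so this family has more than one tile per type. No two distinct nodes of a pipeline are related by a balance relation that preserves types and directions, because their distances from the first node differ. Theorem 1 nevertheless computes exactly the local spaces that occur in pipelines of all lengths. The same applies to trees of bounded degree.

**Example 2.** The dining philosophers protocol of Chandy and Misra [7] requires an initially acyclic priority graph. Classify each direction as *high* or *low*, and require every edge to join one of each. Acyclicity is then the formula $\mu Z.\bigwedge_{a\text{ low},\,b}[a,b]Z$, asserted at all nodes. For any degree bound, Theorem 1 decides the compositional verification of local properties over exactly the acyclic networks. It also decides claims that *some* philosopher in each network has a given local property.

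**Example 3.** Consider a *leaf* tile $+e(x)$ and a *join* tile $-e(x)-e(y)+e(z)$, with $x<y<z$. An infinite tree that grows upward from its leaves satisfies these constraints, so reasoning on infinite trees does not rule them out. Counting does not rule them out either, since equal numbers of leaves and joins balance the ports. In the downward sweep, however, the only ready pins are the leaf's $x$ and the join's $z$. Both contribute positively, so neither is released, and there is no finite network.

## 8 Discussion and Related Work

The closest work is that of Namjoshi and Trefler. The process model, balance, the local state spaces, the local mu-calculus and the PCMCP all come from [15,16,17]. Their reduction for families assumes one tile per type, and reads the representatives off the tiles. Theorem 1 computes the representatives for every family definable by a network formula, and answers their decidability question for all of these families. Their symmetry results also cover infinite-state processes, while our algorithm needs finite ones. Ashmore, Gurfinkel and Trefler [1] apply local reasoning to first-order protocols.

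Theorem 4 is a finite satisfiability result for a two-way mu-calculus in which every move and its converse are deterministic. Satisfiability over possibly infinite structures is decided with tree automata, also in the presence of counting [19,4]. Bojańczyk [3] decided finite satisfiability of the two-way mu-calculus without determinism or counting. Bednarczyk and Swoboda [2] treat a fragment of converse PDL with loops, also without counting. The use of linear equations to count ports is familiar from finite model reasoning without fixpoints [6]. We know of no earlier decision procedure for finite models that combines fixpoints, converse and determinism. Theorem 6 parallels the undecidability result of Bonatti and Peron [5] for logics that also have nominals.

Hofman and Lasota [12] solve linear equations over ordered data, in nonnegative rationals, when each term has one atom. Their result is related to continuous Petri nets, and our sweeps are a recursive version of the firing-set computation for those nets [10]. Ghosh, Hofman and Lasota [11] solve linear programs over tuples of *unordered* atoms. Their method averages over permutations of a finite set of atoms, which is not possible when the order must be preserved. For equations without sign constraints, Yang, Bojańczyk and Klin [20] work with restrictions of a vector to sets of atoms, much as our marked tiles do. Theorem 2 handles order, tuples and nonnegativity together, for homogeneous systems.

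The proof of Theorem 3 uses compactness and gives no explicit upper bound on the size of a counterexample, although one can be found by enumeration once it is known to exist. Our networks have a degree bounded by the input, and our invariants concern single neighborhoods. The theory for groups of processes, also raised in [17], is not addressed here.
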